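\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\def\R{{\mathbb R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\title{Heat kernel and eigenfunction embeddings without harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portegies proved that a closed Riemannian manifold embeds almost isometrically by finitely many heat kernels, or by finitely many Laplace eigenfunctions, and that their number is controlled by the dimension, the volume, and lower bounds on the Ricci curvature and the injectivity radius. We give a short proof of these results. It compares the heat kernel with the Gaussian of the Riemannian distance by one application of Duhamel's formula, and uses no harmonic coordinates, Schauder theory or compactness argument. All bounds are explicit up to dimensional constants. The appendix proves the estimate on the Laplacian of the distance function on which the comparison rests.
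\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral embeddings of data}

The algorithms known as Eigenmaps \cite{BN} and Diffusion Maps \cite{CL} represent a data set by the first few eigenvectors of a graph Laplacian. When the data are sampled from a closed manifold $M$, the continuous model for this representation is the map
\begin{equation}\label{eq:eigenmap}
p\mapsto(\phi_1(p),\dots,\phi_N(p)),
\end{equation}
where the $\phi_k$ are the eigenfunctions of the Laplace operator, possibly multiplied by weights. One would like to know how large $N$ must be for this map to be an embedding, and how much it distorts lengths.

\subsection{How many eigenfunctions suffice?}

B\'erard, Besson and Gallot \cite{BBG} used all eigenfunctions, with weights $e^{-\lambda_kt}$, to embed $M$ in $\ell^2$. They showed that after normalization the embedding becomes isometric as $t\downarrow0$. Jones, Maggioni and Schul \cite{JMS} built local charts out of $n=\dim M$ heat kernels or eigenfunctions.

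Uniform global results are due to Bates \cite{Bates} and Portegies \cite{P}. Both bound the number of eigenfunctions needed in terms of $n$, an upper bound on the volume, and lower bounds on the Ricci curvature and the injectivity radius. Portegies proved in addition that the truncated map of \cite{BBG} is almost isometric, uniformly in this class, and that the same holds for maps made of heat kernels based at finitely many points. These are the theorems that we reprove.

Later work includes a version for the connection Laplacian by Lin and Wu \cite{LW}. On RCD spaces, Ambrosio, Honda, Portegies and Tewodrose \cite{AHPT} obtained $L^p$ convergence of the pull-back metrics, and Honda and Sire \cite{HS} characterized uniform convergence in the noncollapsed case. Both papers argue by blow-up.

\subsection{Are harmonic coordinates needed?}

The proofs in \cite{Bates,P} begin with the harmonic radius estimate of Anderson and Cheeger \cite{AC}. In \cite{P}, the heat kernel in a harmonic chart is then compared with the Euclidean one through an iterated parametrix and Schauder estimates, and a separate appendix makes the harmonic radius quantitative. Honda and Zhang \cite{HZ} recently gave another proof of the harmonic radius estimate, which also goes through elliptic regularity theory.

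The embedding theorems need much less than control of the metric in a chart. Let $r$ be the distance from a point. The function $(4\pi t)^{-n/2}e^{-r^2/4t}$ fails to solve the heat equation only through the scalar $\Delta r-(n-1)/r$. This scalar is bounded under our assumptions, by a short computation with Jacobi fields. Duhamel's formula then shows that the heat kernel is $C^1$-close to the Gaussian. For the Gaussian, the embedding properties follow from the first variation formula for the distance.

The ingredients are known. Estimates for $\Delta r-(n-1)/r$ under lower bounds on the Ricci curvature and the conjugate radius are due to Brocks \cite{Br1,Br2}; see also Dai and Wei \cite{DW1}. We claim no novelty for this estimate, but we prove it in full. Comparing the heat kernel with a radial model through Duhamel's formula goes back to Cheeger and Yau \cite{CY}, and Dai and Wei \cite{DW2} did so with an error term in the Laplacian comparison. Separating nearby points by a heat source at distance $\sqrt t$ is the heat triangulation of \cite{JMS}, which is also used in \cite{P}. Our contribution is to combine these into a direct proof.

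\subsection{Summary of the results}

Suppose that $\Ric\geq\kappa$, $\inj\geq\iota$, and that the volume is at most $V$. Put $\ell=\min(\iota,|\kappa|^{-1/2})$ if $\kappa<0$, and $\ell=\iota$ otherwise. Our main result, Theorem \ref{th:eig}, says that
\begin{equation}\label{eq:F}
\mathcal F_N(p):=(2t)^{\frac{n+2}4}\sqrt2\,(4\pi)^{\frac n4}\left(e^{-\lambda_1t}\phi_1(p),\dots,e^{-\lambda_Nt}\phi_N(p)\right)
\end{equation}
is an embedding that changes the length of every tangent vector by a factor between $1-\epsilon$ and $1+\epsilon$, as soon as
\[
t\leq c(n)\,\epsilon^2\ell^2\qquad\text{and}\qquad N\geq C(n)\,V\,t^{-n/2}\log^{n/2}(2/\epsilon).
\]
This is \cite[Theorem 5.1]{P} with explicit thresholds. Theorems \ref{th:max}--\ref{th:cont} recover the heat kernel embeddings \cite[Theorems 4.1--4.4]{P} in the same way. All five are special cases or quick consequences of Proposition \ref{pr:main}.

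Beyond basic facts on the heat equation and on Jacobi fields, we quote only the Bochner formula, the Laplacian and Bishop comparison theorems, and the Li--Yau Harnack inequality. None of these requires a bound on the injectivity radius.

Section \ref{se:background} fixes notation and states the estimate on the distance function. Section \ref{se:estimates} collects the heat kernel estimates. The embedding theorems are proved in Sections \ref{se:heat} and \ref{se:eig}. The comparison with the Gaussian is carried out in Section \ref{se:duhamel}, and the distance function is treated in the appendix.

\section{Background and notation}\label{se:background}

Let $\mathcal M(n,\kappa,\iota,V)$ be the class of smooth, closed, connected $n$-dimensional Riemannian manifolds with $\Ric\geq\kappa$, $\inj\geq\iota$ and volume at most $V$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line. We write $|A|$ for the volume of a set $A$ and $\|\cdot\|_a$ for the norm of $L^a(M)$. The norm $\|\cdot\|_\infty$ is always the supremum over all points.

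Let $0=\lambda_0<\lambda_1\leq\dots$ be the eigenvalues of $-\Delta$, with $L^2$-orthonormal eigenfunctions $\phi_k$. Let $P_s=e^{s\Delta}$ be the heat semigroup and $K$ its kernel, and set
\[
K_N(p,s;q):=\sum_{k=0}^Ne^{-\lambda_ks}\phi_k(p)\phi_k(q).
\]
We allow $N=\infty$, with $K_\infty=K$ and $\lambda_\infty=\infty$.

A smooth map $\Phi$ from $M$ to a normed space is an \emph{$\epsilon$-isometric embedding} if it is injective and
\[
1-\epsilon<|d\Phi(v)|<1+\epsilon\qquad\text{for every unit tangent vector }v.
\]
Here and below $0<\epsilon<1$. Since $M$ is compact, such a map is a smooth embedding, and the operator norm of $(d\Phi)_p$ obeys the same bounds.

\subsection{Choice of units}

We will study the heat kernel at a time $t\leq\ell^2/144$. Replacing the metric $g$ by $g/t$ makes this time equal to $1$. With $\eta:=3\sqrt t/\ell$, the rescaled manifold satisfies
\begin{equation}\label{eq:norm}
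\Ric\geq-(n-1)\eta^2,\qquad\inj\geq3/\eta,\qquad0<\eta\leq1/4.
\end{equation}
We assume \eqref{eq:norm} in the rest of this section and in Sections \ref{se:estimates} and \ref{se:duhamel}.

\subsection{The Laplacian of the distance function}

The following lemma is proved in the appendix.

\begin{Lemma}[cf.\ \cite{Br1,Br2}]\label{le:dist}
Let $r$ be the distance from a point of $M$. Then
\[
\left|\Delta r-\frac{n-1}r\right|\leq3(n-1)\eta\qquad\text{for }0<r\leq1/\eta.
\]
\end{Lemma}

Write the volume measure in normal coordinates around any point as $\theta(y)\,dy$. Since $\theta(0)=1$ and $\partial_r\log\theta=\Delta r-(n-1)/r$, the lemma gives
\begin{equation}\label{eq:theta}
c\leq\theta(y)\leq C\quad\text{and}\quad|\theta(y)-1|\leq C\eta|y|\qquad\text{for }|y|\leq1/\eta.
\end{equation}
In particular, balls of radius $\rho\leq1$ have volume at least $c\rho^n$.

\section{Estimates for the heat kernel}\label{se:estimates}

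To treat values and first derivatives together, we let $D$ stand for any of the functionals
\[
u\mapsto u(p),\qquad u\mapsto\partial_vu(p)\qquad(p\in M,\ v\in T_pM,\ |v|=1).
\]
If $\Psi(p,q)$ is smooth in $p$, then $D\Psi$ is the function of $q$ obtained by applying $D$ in the first variable. We measure kernels by
\[
[\Psi]:=\sup_D\,\max\left(\|D\Psi\|_2,\|D\Psi\|_\infty\right).
\]
Given $D$, put $w_s(q):=DK(\cdot,s;q)$. Then $DP_sf=\int_Mw_sf$ and $w_{s+s'}=P_{s'}w_s$.

\subsection{Smoothing}

We use the Harnack inequality of Li and Yau \cite[Theorem 2.2]{LY} in the following form. On a closed manifold with $\Ric\geq-(n-1)$, every nonnegative solution $u$ of the heat equation on $M\times(0,\infty)$ satisfies
\begin{equation}\label{eq:harnack}
u(x,s)\leq C\,u(y,2s)\qquad\text{whenever }0<s\leq1\text{ and }d(x,y)\leq\sqrt s.
\end{equation}
The next lemma is standard; for \eqref{eq:grad} compare \cite[Section 4.7]{BGL}.

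\begin{Lemma}\label{le:smooth}
For $0<s\leq1$ and smooth $f$,
\begin{gather}
s|\nabla P_sf|^2\leq nP_s(f^2),\label{eq:grad}\\
K(p,s;q)\leq Cs^{-n/2},\label{eq:sup}\\
\|w_s\|_1\leq Cs^{-1/2},\qquad\|w_s\|_\infty\leq Cs^{-(n+1)/2}.\label{eq:w}
\end{gather}
\end{Lemma}

\begin{proof}
Let $u=P_sf$. By the Bochner formula,
\[
(\partial_s-\Delta)\left(s|\nabla u|^2+nu^2\right)\leq\left(1+2(n-1)s-2n\right)|\nabla u|^2\leq0,
\]
so the maximum principle gives \eqref{eq:grad}. For \eqref{eq:sup}, average the inequality $K(p,s;q)\leq CK(y,2s;q)$ over $y\in B_{\sqrt s}(p)$. This ball has volume at least $cs^{n/2}$, and the heat kernel has integral one.

By \eqref{eq:grad} and the maximum principle, $|\int w_sf|=|DP_sf|\leq Cs^{-1/2}\|f\|_\infty$, which is the first bound in \eqref{eq:w}. The second follows from the first and \eqref{eq:sup}, as $w_s=P_{s/2}w_{s/2}$.
\end{proof}

\subsection{Comparison with the Gaussian}

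Fix once and for all a smooth function $\chi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Define
\[
\chi(r):=\chi_0(\eta r),\qquad\Gamma_s(r):=(4\pi s)^{-n/2}e^{-r^2/4s},\qquad E_s(p,q):=(\chi\Gamma_s)(d(p,q)).
\]
The kernel $E_s$ is smooth on $M\times M$, and $\chi=1$ on $[0,2]$. We prove the following estimate in Section \ref{se:duhamel}.

\begin{Lemma}\label{le:gauss}
We have $[K(\cdot,1;\cdot)-E_1]\leq C\eta$.
\end{Lemma}

\subsection{Growth of the eigenvalues}

Let $L\geq1$. If $\lambda_{N+1}\leq L$, then \eqref{eq:sup} gives
\[
e^{-1}N<\sum_ke^{-\lambda_k/L}=\int_MK(p,1/L;p)\,dp\leq C|M|L^{n/2}.
\]
Hence, for a suitable $C$,
\begin{equation}\label{eq:weyl}
N\geq C|M|L^{n/2}\quad\Longrightarrow\quad\lambda_{N+1}>L.
\end{equation}

\subsection{Truncation and sampling}

The heat kernel changes little if we discard high frequencies and move the source by a small distance.

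\begin{Lemma}\label{le:trunc}
Let $q\mapsto\bar q$ be a measurable map of $M$ to itself with $d(q,\bar q)\leq\delta\leq1/2$, and let $\Psi(p,q)=K_N(p,1;\bar q)$. Then
\[
[\Psi-K(\cdot,1;\cdot)]\leq C\left(e^{-\lambda_{N+1}/2}+\delta\right).
\]
\end{Lemma}

\begin{proof}
Fix $D$, and let $\Pi$ be the orthogonal projection onto the span of $\phi_0,\dots,\phi_N$. Then $D\Psi(q)=u(\bar q)$ with $u=\Pi w_1$. By \eqref{eq:w}, $\|w_{1/4}\|_2$ and $\|w_{1/2}\|_2$ are at most $C$. By \eqref{eq:sup}, $P_{1/4}$ has norm at most $C$ from $L^2$ to $L^a$ for $a\in\{2,\infty\}$. Therefore
\[
\|w_1-u\|_a=\|P_{1/4}(1-\Pi)P_{1/2}w_{1/4}\|_a\leq Ce^{-\lambda_{N+1}/2}.
\]
Next write $u=P_{1/2}f$ with $f=\Pi w_{1/2}$, so that $\|f\|_2\leq C$. If $d(x,q)\leq\delta$, then \eqref{eq:grad} and \eqref{eq:harnack} give
\[
|\nabla u(x)|^2\leq CP_{1/2}(f^2)(x)\leq CP_1(f^2)(q).
\]
Thus $|u(\bar q)-u(q)|^2\leq C\delta^2P_1(f^2)(q)$ for every $q$. Both the integral and the supremum of $P_1(f^2)$ are at most $C\|f\|_2^2\leq C$, so $\|D\Psi-u\|_a\leq C\delta$.
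\end{proof}

\section{Embedding by heat kernels}\label{se:heat}

We return to the original units and let $M\in\mathcal M(n,\kappa,\iota,V)$. The normalizing factors for the two target norms are
\[
\beta_\infty(t):=(2t)^{\frac{n+1}2}(2\pi)^{\frac n2}e^{\frac12},\qquad\beta_2(t):=(2t)^{\frac{n+2}4}\sqrt2\,(4\pi)^{\frac n4}.
\]

\begin{Proposition}\label{pr:main}
There are positive constants $c_0(n)$ and $C_0(n)$ with the following property. Suppose that
\begin{equation}\label{eq:param}
0<t\leq c_0\epsilon^2\ell^2,\qquad0\leq\delta\leq c_0\epsilon\sqrt t,\qquad C_0Vt^{-n/2}\log^{n/2}(2/\epsilon)\leq N\leq\infty.
\end{equation}
Let $q\mapsto\bar q$ be a measurable map with $d(q,\bar q)\leq\delta$, and let $\Psi(p,q)=K_N(p,t;\bar q)$. Then:
\begin{enumerate}
\item[(i)] if $p\neq p'$, there is a point $q$ with $\Psi(p,q)\neq\Psi(p',q)$;
\item[(ii)] for every unit vector $v\in T_pM$ and $a\in\{2,\infty\}$,
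\[
1-\epsilon<\beta_a(t)\,\|\partial_v\Psi(p,\cdot)\|_a<1+\epsilon.
\]
\end{enumerate}
\end{Proposition}

Note that the conditions on $t$ and $\delta$ do not involve the volume. In Step 1 we show that $\Psi$ is close to the Gaussian. Steps 2 and 3 check (i) and (ii) for the Gaussian, with room for the error.

\begin{proof}
\textbf{Step 1: reduce to the Gaussian.}
Replace $g$ by $g/t$. This multiplies $\Psi$ by $t^{n/2}$, unit vectors by $t^{1/2}$ and volumes by $t^{-n/2}$, so (i) and (ii) are unchanged. For small $c_0$ we may therefore assume \eqref{eq:norm}, together with
\[
t=1,\qquad\eta\leq3\sqrt{c_0}\,\epsilon,\qquad\delta\leq c_0\epsilon,\qquad N\geq C_0|M|\log^{n/2}(2/\epsilon).
\]
Let $A\geq2$. If $C_0\geq CA^{n/2}$, then \eqref{eq:weyl} with $L=A\log(2/\epsilon)$ gives $e^{-\lambda_{N+1}/2}\leq2^{-A/2}\epsilon$. Now let $\sigma=\sigma(n)>0$ be small enough for the next two steps. Taking $c_0$ small and $A$ large, we obtain from Lemmas \ref{le:gauss} and \ref{le:trunc} that
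\begin{equation}\label{eq:close}
[\Psi-E_1]\leq\sigma\epsilon\qquad\text{and}\qquad\eta\leq\sigma\epsilon.
\end{equation}

\textbf{Step 2: separate points.}
If $d(p,p')\geq1$, take $q=p$. By \eqref{eq:close},
\[
\Psi(p,q)-\Psi(p',q)\geq\Gamma_1(0)-\Gamma_1(1)-2\sigma>0.
\]
If $0<d(p,p')<1$, let $\gamma$ be the unit speed geodesic with $\gamma(0)=p$ and $\gamma(d(p,p'))=p'$, and take $q=\gamma(-1)$. For $0\leq s\leq1$ we have $d(\gamma(s),q)=1+s$, because $\inj>2$. Hence
\[
\frac d{ds}\Psi(\gamma(s),q)\leq\Gamma_1'(1+s)+\sigma<0,
\]
and again $\Psi(p,q)>\Psi(p',q)$.

\textbf{Step 3: compute the dilatation.}
For $y\in T_pM\cong\R^n$ put $\Gamma(y)=\Gamma_1(|y|)$ and $F(y)=\chi(|y|)\Gamma(y)$. If $q=\exp_py$ with $0<|y|\leq1/\eta$, the first variation formula gives $\partial_vd(p,q)=-\langle v,y\rangle/|y|$. Consequently
\[
\partial_vE_1(p,\exp_py)=-\partial_vF(y)\qquad\text{for }|y|\leq1/\eta,
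\]
and $\partial_vE_1(p,\cdot)$ vanishes outside $B_{1/\eta}(p)$. Since $|\chi'|\leq C\eta$ and $1-\chi(r)\leq C\eta r$, we have $|\partial_vF-\partial_v\Gamma|\leq C\eta e^{-|y|^2/8}$ on $\R^n$. Together with \eqref{eq:theta}, this shows that
\[
\left|\,\|\partial_vE_1(p,\cdot)\|_a-\|\partial_v\Gamma\|_{L^a(\R^n)}\right|\leq C\eta\qquad\text{for }a\in\{2,\infty\}.
\]
Finally, $\partial_v\Gamma=-\frac12\langle v,y\rangle\Gamma$, so that
\[
\|\partial_v\Gamma\|_{L^\infty(\R^n)}=(2e)^{-\frac12}(4\pi)^{-\frac n2}=\frac1{\beta_\infty(1)},\qquad\|\partial_v\Gamma\|_{L^2(\R^n)}=\tfrac12(8\pi)^{-\frac n4}=\frac1{\beta_2(1)}.
\]
By \eqref{eq:close}, $\beta_a(1)\|\partial_v\Psi(p,\cdot)\|_a$ differs from $1$ by at most $C\sigma\epsilon<\epsilon$.
\end{proof}

In the theorems below, $N=\infty$ gives the statement for the heat kernel itself, and finite $N$ gives the statement for its truncation.

\subsection{The maximum norm}

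For the maximum norm, any sufficiently fine net of sources will do.

\begin{Theorem}\label{th:max}
Assume \eqref{eq:param}, and let $\{q_i\}_{i=1}^{N_0}$ be a $\delta$-net in $M$. Then
\[
p\mapsto\beta_\infty(t)\left(K_N(p,t;q_1),\dots,K_N(p,t;q_{N_0})\right)
\]
is an $\epsilon$-isometric embedding of $M$ into $(\R^{N_0},|\cdot|_\infty)$.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{pr:main} with $a=\infty$, taking for $\bar q$ the first point of the net that is nearest to $q$. The range of $q\mapsto\bar q$ is the whole net, so the supremum over $q$ is the maximum over $i$.
\end{proof}

\subsection{The Euclidean norm}

For the Euclidean norm, each source is weighted by the volume that it represents.

\begin{Theorem}\label{th:weights}
Assume \eqref{eq:param}, and let $\{A_i\}_{i=1}^{N_0}$ be a measurable partition of $M$ with $A_i\subset B_\delta(q_i)$. Then
\[
H(p):=\beta_2(t)\left(|A_1|^{1/2}K_N(p,t;q_1),\dots,|A_{N_0}|^{1/2}K_N(p,t;q_{N_0})\right)
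\]
is an $\epsilon$-isometric embedding of $M$ into Euclidean $\R^{N_0}$.
\end{Theorem}

\begin{proof}
Set $\bar q=q_i$ if $q\in A_i$ and $|A_i|>0$. The remaining points form a null set, so each lies in the closure of a cell of positive volume. Send it to the point $q_i$ of the first such cell. Then $d(q,\bar q)\leq\delta$, and every $\bar q$ has positive weight in $H$. Thus (i) shows that $H$ is injective. Moreover $|dH(v)|=\beta_2(t)\|\partial_v\Psi(p,\cdot)\|_2$, so (ii) applies.
\end{proof}

As in \cite{P}, the weights can be made equal by repeating points.

\begin{Theorem}\label{th:equal}
Let $t$ and $N$ satisfy \eqref{eq:param} with $\epsilon/3$ in place of $\epsilon$, and let $N_0\geq C_1(n)Vt^{-n/2}\epsilon^{-n-1}$ be an integer. Then there are points $p_1,\dots,p_{N_0}\in M$ such that, with $\mu=|M|/N_0$,
\[
p\mapsto\beta_2(t)\,\mu^{1/2}\left(K_N(p,t;p_1),\dots,K_N(p,t;p_{N_0})\right)
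\]
is an $\epsilon$-isometric embedding of $M$ into Euclidean $\R^{N_0}$.
\end{Theorem}

\begin{proof}
Let $\delta=c_0\epsilon\sqrt t/3$, and let $\{q_i\}$ be a maximal $\delta$-separated set. Its Voronoi cells form a partition with $B_{\delta/2}(q_i)\subset A_i\subset B_\delta(q_i)$. Theorem \ref{th:weights} provides an $(\epsilon/3)$-isometric embedding $H$.

By \eqref{eq:theta} and scaling, $|A_i|\geq c\delta^n$, so $\mu\leq\epsilon|A_i|/3$ if $C_1$ is large. Rounding down the partial sums of the numbers $|A_i|/\mu$ and taking differences, we find integers $m_i$ with $\sum m_i=N_0$ and $|m_i\mu-|A_i||<\mu$. List each $q_i$ exactly $m_i$ times. The resulting map is $H$ followed by a linear map that changes lengths by factors between $(1-\epsilon/3)^{1/2}$ and $(1+\epsilon/3)^{1/2}$. It is therefore an $\epsilon$-isometric embedding.
\end{proof}

We can also use every point of $M$ as a source.

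\begin{Theorem}\label{th:cont}
If $t$ and $N$ satisfy \eqref{eq:param}, then $\mathcal H_N(p):=\beta_2(t)K_N(p,t;\cdot)$ is an $\epsilon$-isometric embedding of $M$ into $L^2(M)$.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{pr:main} with $\bar q=q$ and $a=2$. Continuous functions that differ at a point are distinct in $L^2(M)$.
\end{proof}

\section{Embedding by eigenfunctions}\label{se:eig}

The main result is Theorem \ref{th:cont} written in the basis of eigenfunctions.

\begin{Theorem}\label{th:eig}
Let $0<\epsilon<1$ and $0<t\leq c_0\epsilon^2\ell^2$, and let $N\geq C_0Vt^{-n/2}\log^{n/2}(2/\epsilon)$ be an integer. Then for every $M\in\mathcal M(n,\kappa,\iota,V)$, the map $\mathcal F_N$ in \eqref{eq:F} is an embedding of $M$ into $\R^N$, and
\[
1-\epsilon<|d\mathcal F_N(v)|<1+\epsilon\qquad\text{for every unit tangent vector }v.
\]
\end{Theorem}

\begin{proof}
In the orthonormal system $\phi_0,\dots,\phi_N$, the coordinates of $\mathcal H_N(p)$ are $\beta_2(t)e^{-\lambda_kt}\phi_k(p)$. The coordinate with $k=0$ does not depend on $p$, and the others form $\mathcal F_N(p)$.
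\end{proof}

Taking $\epsilon=1/2$ and $t=c_0\ell^2/4$, we see that the map \eqref{eq:eigenmap} is an embedding once $N\geq C(n)V\ell^{-n}$. This is optimal up to the dimensional constant, since there are flat tori that require $N\geq2^{1-n}V\iota^{-n}$ \cite[Section 1.2]{Bates}.

\section{Duhamel's formula for the Gaussian}\label{se:duhamel}

In this section we prove Lemma \ref{le:gauss}, using only Lemmas \ref{le:dist} and \ref{le:smooth}. We again assume \eqref{eq:norm}.

\begin{proof}[Proof of Lemma \ref{le:gauss}]
\textbf{Step 1: bound the defect.}
For $0<s\leq1$ let $R_s(x,q):=(\partial_s-\Delta_x)E_s(x,q)$, and write $r=d(x,q)$. Since $\partial_s\Gamma_s=\Gamma_s''+\frac{n-1}r\Gamma_s'$, we have
\[
R_s=-\chi\Gamma_s'\left(\Delta r-\frac{n-1}r\right)-2\chi'\Gamma_s'-(\chi''+\chi'\Delta r)\Gamma_s
\]
for $0<r\leq1/\eta$, and $R_s=0$ for larger $r$. Here $\Gamma_s'=-\frac r{2s}\Gamma_s$, $|\chi'|\leq C\eta$ and $|\chi''|\leq C\eta^2$. On the support of $\chi'$ we have $r\geq1/(2\eta)$, so that $|\Delta r|\leq C\eta$ there. Lemma \ref{le:dist} now gives
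\[
|R_s|\leq C\eta\left(1+\frac rs\right)\Gamma_s(r)\leq C\eta s^{-1/2}\Gamma_{2s}(r).
\]
Integrating in normal coordinates and using $\theta\leq C$, we find for all $x$ and $q$ that
\begin{equation}\label{eq:R}
\|R_s(x,\cdot)\|_1+\|R_s(\cdot,q)\|_1\leq C\eta s^{-1/2},\qquad|R_s(x,q)|\leq C\eta s^{-(n+1)/2}.
\end{equation}

\textbf{Step 2: propagate the defect.}
We have $\frac d{ds}P_{1-s}E_s(\cdot,q)=P_{1-s}R_s(\cdot,q)$. Since $\theta(0)=1$, the measures $E_s(x,q)\,dx$ converge weakly to the Dirac mass at $q$ as $s\downarrow0$. Therefore
\begin{equation}\label{eq:duhamel}
E_1(\cdot,q)-K(\cdot,1;q)=\int_0^1P_{1-s}R_s(\cdot,q)\,ds.
\end{equation}
Applying a functional $D$ to the integrand gives
\[
I_s(q):=\int_Mw_{1-s}(x)R_s(x,q)\,dx.
\]
By \eqref{eq:w} and \eqref{eq:R},
\begin{align*}
\|I_s\|_1&\leq\|w_{1-s}\|_1\sup_x\|R_s(x,\cdot)\|_1\leq C\eta\,(s(1-s))^{-1/2}&&\text{for }0<s<1,\\
\|I_s\|_\infty&\leq\|w_{1-s}\|_\infty\sup_q\|R_s(\cdot,q)\|_1\leq C\eta\,s^{-1/2}&&\text{for }0<s\leq\tfrac12,\\
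\|I_s\|_\infty&\leq\|w_{1-s}\|_1\sup_{x,q}|R_s(x,q)|\leq C\eta\,(1-s)^{-1/2}&&\text{for }\tfrac12\leq s<1.
\end{align*}
These bounds are uniform in $D$ and integrable in $s$, so we may apply $D$ under the integral in \eqref{eq:duhamel}. It follows that $DE_1-w_1$ has norm at most $C\eta$ in $L^1$ and in $L^\infty$, and hence also in $L^2$.
\end{proof}

\appendix
\section{Two-sided Laplacian comparison}

It remains to prove Lemma \ref{le:dist}. The upper bound is the usual Laplacian comparison. For the lower bound we fix the point where the Laplacian is evaluated and move the base point of the distance function along a geodesic. The resulting error is monotone, and for a distant base point it is controlled by the triangle inequality argument of Anderson and Cheeger \cite[Lemma 1.4]{AC}. The matrix identity \eqref{eq:wronski} is classical in the study of geodesics without conjugate points \cite{Green}, and it is combined with the inequality of arithmetic and geometric means in Berger's volume estimate \cite{Berger}.

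\begin{proof}[Proof of Lemma \ref{le:dist}]
For $n=1$ there is nothing to prove. For $n\geq2$, rescale so that $\Ric\geq-(n-1)$ and $\inj\geq3$. Let $\gamma$ be a unit speed geodesic with $\gamma(0)=p$, and put
\[
\rho_s:=d(\gamma(s),\cdot),\qquad h(s):=\Delta\rho_s(p)\qquad(0<|s|\leq1).
\]
We must show that $|h(s)-(n-1)/s|\leq3(n-1)$ for $0<s\leq1$.

In a parallel orthonormal frame of $\dot\gamma^\perp$, the Jacobi equation reads $Z''+\mathcal RZ=0$ with $\mathcal R$ symmetric. Let $J$ and $Y$ be the matrix solutions with
\[
J(0)=0,\quad J'(0)=I,\qquad Y(0)=I,\quad Y'(0)=0.
\]
Within the injectivity radius, the Laplacian and Bishop comparison theorems (see \cite{Pe}) state that
\begin{equation}\label{eq:comparison}
h(\pm s)\leq(n-1)\coth s,\qquad0<\det J(s)\leq\sinh^{n-1}s\qquad(0<s\leq1).
\end{equation}
The function $\rho_1+\rho_{-1}$ is smooth near $p$, and by the triangle inequality it attains its minimum $2$ at $p$. Hence
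\begin{equation}\label{eq:end}
h(1)\geq-h(-1)\geq-(n-1)\coth1.
\end{equation}

For $0<s\leq1$, the solution with $Z(0)=I$ and $Z(s)=0$ is $Z=Y-J\,J(s)^{-1}Y(s)$. The Hessian of $\rho_s$ at $p$ vanishes on $\dot\gamma$, and on $\dot\gamma^\perp$ it equals $-Z'(0)=J(s)^{-1}Y(s)$. Thus $h=\tr(J^{-1}Y)$ on $(0,1]$. Wronskians of solutions are constant, so $J^TJ'=(J')^TJ$ and $J^TY'-(J')^TY=-I$. It follows that
\begin{equation}\label{eq:wronski}
(J^{-1}Y)'=J^{-1}\left(Y'-J'J^{-1}Y\right)=(J^TJ)^{-1}\left(J^TY'-(J')^TY\right)=-(J^TJ)^{-1}.
\end{equation}
By the inequality of arithmetic and geometric means and \eqref{eq:comparison},
\[
h'(s)=-\tr\left((J^TJ)^{-1}\right)\leq-(n-1)(\det J)^{-\frac2{n-1}}\leq-\frac{n-1}{\sinh^2s}.
\]
So $h(s)-(n-1)\coth s$ is nonincreasing on $(0,1]$. With \eqref{eq:comparison} and \eqref{eq:end}, this gives
\[
-2(n-1)\coth1\leq h(s)-(n-1)\coth s\leq0.
\]
The lemma follows, since $2\coth1<3$ and $0\leq\coth s-1/s\leq1$.
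\end{proof}

\end{document}
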